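\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Gnp}{G(n,p)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\title{Thresholds for powers of Hamilton cycles in perturbed random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the threshold $p$ at which the union of $\Gnp$ and an arbitrary graph with minimum degree $\alpha n$ contains the $k$-th power of a Hamilton cycle. For all $k\ge3$ and $0<\alpha\le 1/(k+1)$ we show that it is $n^{-(1-\alpha)/(k(1-2\alpha))}$, up to a constant factor. The endpoint $\alpha=1/(k+1)$ proves a conjecture of B\"ottcher, Parczyk, Sgueglia, and Skokan, an approximate version of which is due to Nenadov and Pham. For all sufficiently large $k$, we determine the threshold for every $\alpha<1/2$. In contrast with the case $k=2$, the exponent is continuous in $\alpha$ and no logarithmic factors appear.
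\end{abstract}

\section{Introduction}

Let $C^k$ denote the graph on $\mathbb Z_n$ in which two elements are adjacent if their cyclic distance is at most $k$. A copy of $C^k$ in an $n$-vertex graph is the \emph{$k$-th power of a Hamilton cycle}. Given a constant $\alpha$, we call $\hat p=\hat p(n)$ the \emph{perturbed threshold} for $C^k$ if there are constants $C,c>0$ with the following two properties. If $p\ge C\hat p$, then for every $n$-vertex graph $G$ with $\delta(G)\ge\alpha n$, the union $G\cup\Gnp$ contains $C^k$ with high probability (w.h.p.). If $p\le c\hat p$, then for some such $G$ it w.h.p.\ does not.

This model goes back to Bohman, Frieze, and Martin \cite{BFM}, who treated $k=1$. It interpolates between $\alpha=0$, where the threshold is $n^{-1/k}$ for $k\ge2$ \cite{KNP,Riordan}, and $\alpha=k/(k+1)$, where no random edges are needed \cite{KSS}. The range $\alpha>1/2$ has been studied extensively \cite{ADRRS,ADR,ADR2,DRRS,NT}. Less is known below $1/2$. B\"ottcher, Montgomery, Parczyk, and Person \cite{BMPP} showed that every $\alpha>0$ lowers the threshold by a power of $n$, and asked for the optimal power. B\"ottcher, Parczyk, Sgueglia, and Skokan \cite{BPSS} answered this for $k=2$, where the exponent jumps infinitely often and a logarithmic factor appears at the jumps. For $k\ge3$ they conjectured that the threshold at $\alpha=1/(k+1)$ is $n^{-1/(k-1)}$. Nenadov and Pham \cite{NP} proved that $p\ge Cn^{-1/(k-1)}$ suffices, with probability at least $1/2$, for every fixed $\alpha>1/(k+1)$.

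To state our result, define
\[
 c_k(\alpha)=\max_{y>0}\ \sum_{j=1}^k\min\{\alpha,\ jy,\ 1-jy\}
 \qquad\text{and}\qquad
 d_k(\alpha)=k-\frac{c_k(\alpha)}{1-\alpha}.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds. Let $k\ge3$ and $0<\alpha<1/2$, and suppose that $\alpha\le1/(k+1)$ or $k\ge k_0$. Then the perturbed threshold for $C^k$ is $n^{-1/d_k(\alpha)}$.
\end{thm}

If $\alpha\le1/(k+1)$, then $y=\alpha$ makes every summand equal to $\alpha$, so $c_k(\alpha)=k\alpha$. This gives the following, which contains the conjecture from \cite{BPSS}.

\begin{cor}
For $k\ge3$ and $0<\alpha\le1/(k+1)$, the perturbed threshold for $C^k$ is $n^{-\frac{1-\alpha}{k(1-2\alpha)}}$. In particular, if $\delta(G)\ge n/(k+1)$ and $p\ge Cn^{-1/(k-1)}$ for a large constant $C=C(k)$, then w.h.p.\ $G\cup\Gnp$ contains the $k$-th power of a Hamilton cycle.
\end{cor}

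For large $k$ we have $d_k(\alpha)=(\sqrt{1+\rho^2}-\rho)k+O(1)$, where $\rho=\alpha/(1-\alpha)$. As $\alpha\to1/2$, the exponent tends to the one found by Antoniuk, Dudek, and Ruci\'nski \cite{ADR} for $\alpha$ just above $1/2$.

Our main tool is the spread blow-up lemma of Nenadov and Pham \cite[Lemma 2]{NP}. An $\eps$-regular pair with both parts of size $N$ is \emph{$(\eps,\delta)$-super-regular} if its minimum degree is at least $\delta N$. Following \cite{PSSS}, a random injection $\phi$ is \emph{$q$-vertex-spread} if any $s$ prescribed equalities $\phi(x_i)=v_i$, with distinct $x_i$ and distinct $v_i$, hold simultaneously with probability at most $q^s$.

\begin{lem}[Spread Blow-up Lemma \cite{NP}]\label{lem:blowup}
For all $t,\Delta\in\mathbb N$ and $\delta,\zeta>0$ there are $\eps,\zeta'>0$ with the following property. Let $R$ be a graph on $[t]$, and let $V_1,\dots,V_t$ be disjoint vertex sets of size $N$ in a graph $G$, with $(V_i,V_j)$ being $(\eps,\delta)$-super-regular for all $ij\in R$. Let $D$ be a graph with maximum degree at most $\Delta$, and let $h\colon D\to R$ be a homomorphism with $|h^{-1}(i)|\le N$ for all $i$. Suppose that each of at most $\zeta'N$ vertices $x\in V(D)$ is restricted to a subset of $V_{h(x)}$ of size at least $\zeta N$. Then there is an $O(1/N)$-vertex-spread random embedding of $D$ into $G$ which maps every $x$ into $V_{h(x)}$ and respects the restrictions.
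\end{lem}

Since the exponent varies with $\alpha$, losing $\eps n$ in the minimum degree costs a power of $n$, and we can afford to lose only $O(n/\log n)$. As in \cite{BPSS}, we therefore distinguish whether or not $G$ is close to a complete bipartite graph. If it is not, we follow the strategy of \cite{NP}, with a different splitting of $C^k$ into deterministic and random edges. If it is, we use the few edges inside the larger part to make up for a deficit in the smaller part.

Some restriction on $k$ and $\alpha$ in Theorem \ref{thm:main} is necessary. Let $k=3$ and $2/5\le\alpha<1/2$, so that $y=1/5$ gives $d_3(\alpha)\le4/3$. A copy of $C^3$ contains $\lfloor n/4\rfloor$ disjoint copies of $K_4$. If $G$ is complete bipartite with smaller part of size $\lceil\alpha n\rceil$, then $\Omega(n)$ of them have three vertices in the larger part. This forces $p=\Omega(n^{-2/3})$, so the formula fails. We do not determine the threshold for $3\le k<k_0$ and $\alpha>1/(k+1)$, nor, beyond the exponent for large $k$, at $\alpha=1/2$. These cases remain open.

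\section{From vertex-spread to thresholds}

For a set $S$ of vertices of a graph $H$, we write $e(S)$ for the number of edges of $H[S]$, and call $S$ \emph{connected} if $H[S]$ is. The next lemma is a variant of the fragmentation results of \cite{FKNP,KNP,Spiro}. Its proof uses the planting argument of Mossel, Niles-Weed, Sun, and Zadik \cite{MNSZ}.

\begin{lem}\label{lem:frag}
For all $\Delta,K\ge1$ and $\eta>0$ there is $C$ such that the following holds for all $d>0$ and $\lambda\ge1$. Let $H$ be a graph with at most $n$ vertices and maximum degree at most $\Delta$, let $Y\subseteq V(H)$, and let $\phi\colon V(H)\to[n]$ be a random injection such that
\begin{equation}\label{eq:spread}
 \Pr\Big[\bigwedge_{i=1}^s\phi(x_i)=v_i\Big]\le (K/n)^s\,\lambda^{|\{x_1,\dots,x_s\}\cap Y|}
\end{equation}
for all distinct $x_1,\dots,x_s$ and distinct $v_1,\dots,v_s$. Let $\xi\colon V(H)\to[0,\infty)$ be such that every connected set $S$ with $|S|\ge2$ contains a vertex $x$ with
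\begin{equation}\label{eq:xi}
 n^{e(S)/d-|S|+1}\lambda^{|S\cap Y|}\le\xi(x),
\end{equation}
and put $\bar\xi=\frac1n\sum_x\xi(x)$. If $p\ge Cn^{-1/d}$, then w.h.p.\ there is an outcome $\phi$ for which at most $2\Delta\bar\xi n+\sqrt n$ edges of $\phi(H)$ are missing from $\Gnp$. If $\bar\xi\le n^{-\eta}$, then w.h.p.\ there is one for which no edge is missing.
\end{lem}

\begin{proof}
Let $p_0=6K^2\Delta^3n^{-1/d}$. We first show that every set $F$ of edges in a copy of $H$ satisfies
\begin{equation}\label{eq:cluster}
 \sum_{\emptyset\ne J\subseteq F}(2/p_0)^{|J|}\Pr[J\subseteq\phi(H)]\le e^{\bar\xi|F|}-1.
\end{equation}
If $J\subseteq\phi(H)$, then $\phi^{-1}$ embeds each component of $J$ into $H$. By \eqref{eq:spread}, the left side is thus at most $e^\Sigma-1$, where $\Sigma$ is the sum of $(2/p_0)^{e(L)}(K/n)^{v(L)}\lambda^{|\psi(V(L))\cap Y|}$ over all connected $L\subseteq F$ with an edge and all embeddings $\psi\colon L\to H$. By \eqref{eq:xi} and $v(L)\le2e(L)$, such a term is at most $(3\Delta^3)^{-e(L)}\xi(x)/n$ for some $x$ in the image of $\psi$. Given $x$ and $e(L)=j$, there are at most $2|F|$ choices for $\psi^{-1}(x)$, then $\Delta^{2j}$ for $L$, and then $\Delta^j$ for $\psi$. Hence $\Sigma\le\bar\xi|F|$, which proves \eqref{eq:cluster}.

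Call an outcome $\phi$ \emph{$h$-close} to a graph $W$ if there is $F\subseteq E(\phi(H))$ with $|F|\le h$ such that $W\cup F$ contains $\phi'(H)$ for some outcome $\phi'$. Every outcome is $\Delta n$-close to the empty graph. Suppose that $\phi$ is $h$-close to a fixed graph $W$ with probability at least $1/2$. Fix a witness $F$ for each $h$-close outcome, and let $\nu$ be the law of $F$ conditioned on $h$-closeness. Then $\nu(\{F: F\supseteq J\})\le2\Pr[J\subseteq\phi(H)]$ for all $J$.

Let $F\sim\nu$ and $W'\sim G(n,p_0)$ be independent, and set $\Lambda(Q)=\sum_{F'\subseteq Q}\nu(F')p_0^{-|F'|}$. Given $t>0$, put $\sigma=2^{1-t}(e^{\bar\xi h}-1)$. Since $\Pr[W'\cup F=Q]=\Lambda(Q)\Pr[W'=Q]$, we have $\Lambda(W'\cup F)>\sqrt\sigma$ with probability at least $1-\sqrt\sigma$. On the other hand, given $F$, the expected contribution to $\Lambda(W'\cup F)$ of the sets $F'$ with $|F'\cap F|\ge t$ is
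\[
 \sum_{|F'\cap F|\ge t}\nu(F')p_0^{-|F'\cap F|}\le\sigma,
\]
by \eqref{eq:cluster}. By Markov's inequality, with probability at least $1-2\sqrt\sigma$ some $F'$ in the support of $\nu$ satisfies $F'\subseteq W'\cup F$ and $|F'\cap F|<t$. Then $F'\cap F$ witnesses that $\phi$ is $t$-close to $W\cup W'$. So if $\sigma=o(1)$, then w.h.p.\ $W'$ is such that all $h$-close outcomes, apart from a set of measure $o(1)$, are $t$-close to $W\cup W'$.

For the first assertion, take $h=\Delta n$ and $t=2\bar\xi h+\sqrt n$. For the second, take $t=hn^{-\eta/2}$, for which $\sigma=O(n^{-\eta/2})$. After $\lceil3/\eta\rceil$ rounds with independent copies of $G(n,p_0)$ we reach $h<1$.
\end{proof}

Given $d,\eta>0$ and $Y,Z\subseteq V(H)$, we call a set $S$ \emph{sparse} if one of the following holds:
\begin{enumerate}[(S1)]
 \item $e(S)\le d(|S|-1)-\eta(1+|S\cap Y|)$;
 \item $S\cap Z\neq\emptyset$ and $e(S)\le d|S|-\eta(1+|S\cap Y|)$.
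\end{enumerate}
Suppose that $d=O(1)$, $\lambda=n^{o(1)}$ and $|Z|=O(1)$. Let $\xi_0$ equal $n^{1-\eta/d}$ on $Z$ and $n^{-\eta/d}$ elsewhere. Then $\xi_0$ satisfies \eqref{eq:xi} for all sparse sets, and $\bar\xi_0=O(n^{-\eta/d})$. In particular, the second assertion of Lemma \ref{lem:frag} applies if all connected sets of size at least two are sparse.

\section{Blueprints}\label{sec:blue}

Throughout, $d=d_k(\alpha)$, $\beta=(1-\alpha)/\alpha$ and $\rho=1/\beta$. A \emph{word} over a graph $R$ is a finite, two-way infinite, or cyclic sequence of vertices of $R$, called \emph{letters}. A \emph{run} is a maximal interval of equal letters. The \emph{graph of the word} has the positions as vertices, and joins two positions at distance at most $k$ if their letters are not adjacent in $R$. These are the edges that $\Gnp$ will have to supply. Until Section \ref{sec:conn}, $R$ is a single edge $\sA\sB$, so positions at distance at most $k$ are joined if they carry the same letter.

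Let $T(x)=\sum_{j=1}^k\max\{j-x,0\}$, which is convex and is affine between consecutive integers. For $0<a\le b$ we have
\[
 \chi(a,b):=T(0)-T(a)-T(b)=\sum_{j=1}^k\min\{j,\ a,\ a+b-j\}.
\]
If $a,b$ are integers with $a+b\ge k$, this counts the pairs at distance at most $k$ between adjacent runs of lengths $a$ and $b$. Substituting $a=\alpha/y$ and $b=(1-\alpha)/y$ gives
\begin{equation}\label{eq:d}
 c_k(\alpha)=\max_{b=\beta a}\frac{\chi(a,b)}{a+b},\qquad d=k-\max_{b=\beta a}\frac{\chi(a,b)}{b}.
\end{equation}

\subsection{The lower bound}

The shifting step in the next proof is taken from \cite{ADR}, where the total number of monochromatic pairs is minimised without prescribing the letter frequencies.

\begin{lem}\label{lem:cut}
In a cyclic word of length $n$ with $\lceil\alpha n\rceil$ letters $\sA$, the $\sB$-positions span at least $d(1-\alpha)n-O(1)$ edges.
\end{lem}

\begin{proof}
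Let $M$ be the number of pairs at distance at most $k$ with different letters. The $\sB$-positions span $k(1-\alpha)n-M/2+O(1)$ edges, so it suffices to show that $M\le2c_k(\alpha)n+O(1)$.

Cut the word open and prepend $\sB^k$, which changes $M$ by $O(1)$. Among all words with the same letter counts that start with $\sB^k$, choose one with maximum $M$ and, subject to this, with lexicographically largest sequence of run lengths $s_1,\dots,s_m$. We claim that $s_i+s_{i+1}\ge k$ for $i\le m-2$. Otherwise take the first violation $i$, and note that $i\ge2$. Move the first letter of run $i+2$ leftwards through run $i+1$ by adjacent swaps. When positions $x$ and $x+1$ are swapped, $x-k$ lies in run $i-1$, because $s_i+s_{i+1}<k\le s_{i-1}+s_i$. So the pair $\{x-k,x\}$ starts to count towards $M$, and the only possible loss is $\{x+1,x+k+1\}$. Thus $M$ does not decrease while $s_i$ increases, a contradiction.

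Hence only adjacent runs contribute, and $M=\sum_{i<m}\chi(s_i,s_{i+1})+O(1)$. With $N=\lceil m/2\rceil$, convexity of $T$ and \eqref{eq:d} give $M\le2N\chi(\alpha n/N,(1-\alpha)n/N)+O(1)\le2c_k(\alpha)n+O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $G$ be complete bipartite with parts $A,B$, where $|A|=\lceil\alpha n\rceil$. There are at most $2^nn^{|B|}$ ways to place the vertices of $B$ on $\mathbb Z_n$. By Lemma \ref{lem:cut}, each of them requires $d|B|-O(1)$ edges of $\Gnp$. For $p\le cn^{-1/d}$, the probability that some placement succeeds is at most $2^nc^{d|B|}n^{O(1)}$, which is $o(1)$ for small $c$.
\end{proof}

\subsection{Optimal words}

We refer to $\alpha\le1/(k+1)$ as the \emph{low case}, and to $\alpha>1/(k+1)$ with $k\ge k_0$ as the \emph{high case}. In this subsection and in Lemma \ref{lem:conn}, implied constants are absolute. We fix a maximiser $(a,b)$ in \eqref{eq:d}, and put
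\[
 \ell=\min\{k,\lfloor b\rfloor\},\qquad r=k-\ell.
\]
In the low case we take $a=1$ and $b=\beta\ge k$, so that $\ell=k$ and $d=k-k/\beta\ge k-1$. In the high case we use the following.

\begin{lem}\label{lem:param}
In the high case there is a maximiser with $1\le a\le\ell\le b\le k$ and $\lfloor a\rfloor\ge2r$, for which
\[
 b=k/\sqrt{1+\rho^2}+O(1)\qquad\text{and}\qquad d=(\sqrt{1+\rho^2}-\rho)k+O(1).
\]
In particular, $\ell\ge0.7k$, $a\le0.71k$ and $d\ge0.41k$.
\end{lem}

\begin{proof}
The function of $y$ in the definition of $c_k(\alpha)$ is concave and piecewise linear, and at its breakpoints $a$ or $b$ is an integer. Its slope is $\sum_{j<a}j-\sum_{j>b}j$, with sums over $j\in[k]$. This is non-negative if $b>k$, and negative if $a<1$, as $\beta<k$. So the largest maximiser $y$ is a breakpoint with $a\ge1$ and $b\le k$, and therefore $a\le\ell$. Both one-sided slopes there equal $(a^2+b^2-k^2)/2+O(k)$, whence $a^2+b^2=k^2+O(k)$. This gives the estimate for $b$. It also gives $\chi(a,b)=k(a+b-k)+O(k)$, and so $d=k(k-a)/b+O(1)$, as claimed. Finally, the left slope is non-negative, which means that $\lfloor a\rfloor(\lfloor a\rfloor+1)\ge r(k+\ell+1)$. The right side is at least $2r(2r+1)$, as $r\le0.3k$.
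\end{proof}

Let $a_i=\lfloor ia\rfloor-\lfloor(i-1)a\rfloor$ and $b_i=\lfloor ib\rfloor-\lfloor(i-1)b\rfloor$. We use the two infinite words
\[
 w=\cdots\sB^{b_1}\sA^{a_1}\sB^{b_2}\sA^{a_2}\cdots\qquad\text{and}\qquad u=\cdots\sA^\ell\sB^\ell\sA^\ell\sB^\ell\cdots.
\]
Let $\Gamma$ and $U$ be the graphs on their respective $\sB$-positions. The graph $U$ is a braid in the sense of \cite{ADRRS}. We call the run $\sB^{b_i}$ \emph{block $i$}. Note that $2r\le a_i\le\ell\le b_j$ and $a_i+b_j\ge k$ for all $i,j$. Below, $S$ is always a finite set and $s_i$ is the number of its elements in block $i$.

\begin{lem}\label{lem:low}
In the low case, let $\theta_i$ be the fractional part of $(i-1)\beta$. Every $S\subseteq V(\Gamma)$ with $|S|\ge2$ meets a block $i$ such that
\[
 e(S)\le d(|S|-1)-\frac k\beta(1-\theta_i).
\]
\end{lem}

\begin{proof}
For $x\in S$, let $f(x)\le k$ be the number of later neighbours of $x$ in $S$. In block $i$, at most $\max\{s_i-k,0\}$ vertices have $f(x)=k$. The last vertex of $S$ has $f=0$, and the one before it has $f\le1$.

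Call block $i$ \emph{thick} if $s_i\ge k$, and group the thick blocks into $m$ maximal intervals of consecutive blocks. Each interval but the last yields a further vertex with $f\le k-2$. Indeed, let $x$ be its last vertex in $S$. If $f(x)\ge k-1$, then $S$ contains the first $k-1$ positions of the next block. It contains no others, as that block is not thick, so the first of them has $f=k-2$. Since $k\ge3$, we obtain
\[
 e(S)\le(k-1)(|S|-1)-\max\{m,1\}+\sum_{i\text{ thick}}(s_i-k).
\]
This suffices if $m=0$. An interval of $t$ blocks starting with block $i$ contains $v\le t\beta+\theta_i$ elements of $S$, so it contributes $v-kt\le(1-k/\beta)v+k\theta_i/\beta$ to the sum. Keep the term $k\theta_i/\beta$ for one interval, and bound it by $1$ for the other $m-1$. As $d=(k-1)+(1-k/\beta)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:high}
In the high case, every $S\subseteq V(\Gamma)$ with $|S|\ge2$ satisfies $e(S)\le d(|S|-1)-1$, and every $S\subseteq V(U)$ satisfies $e(S)\le(d-1+\rho)|S|$.
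\end{lem}

\begin{proof}
Each block is a clique. A vertex with $j$ earlier and $j'$ later vertices in block $i$ has degree $\max\{j,k-a_{i-1}\}+\max\{j',k-a_i\}$. Up to $O(1)$, this lies between $\max\{b_i,2(k-a)\}$ and $b_i+k-a$. So degrees within block $i$ differ by at most $b_i/2+O(1)\le2b_i/3$. Let $D_i$ be the sum of the degrees in block $i$, let $x_i=s_i/b_i$, and let $\partial$ be the number of edges leaving $S$. The degree sum over the part of $S$ in block $i$ is at most $x_iD_i+\frac23s_i(b_i-s_i)$, and $\partial\ge\sum_is_i(b_i-s_i)$. Therefore
\begin{equation}\label{eq:flow}
 2e(S)\le\sum_ix_iD_i-\partial/3.
\end{equation}

We have $D_i=2\binom{b_i}2+T(a_{i-1})+T(a_i)$ and $\binom{b_i}2=kb_i-T(0)+T(b_i)$. With \eqref{eq:d}, this gives
\[
 D_i-2db_i=2(k-d)(b_i-b)+2\big(T(b_i)-T(b)\big)+\big(T(a_{i-1})-T(a)\big)+\big(T(a_i)-T(a)\big).
\]
This is a fixed linear combination of $b_i-b$, $a_{i-1}-a$ and $a_i-a$ with coefficients $O(k)$, so its partial sums are $O(k)$. Summation by parts yields $\sum_ix_iD_i\le2d|S|+O(k)\sum_i|x_{i+1}-x_i|$.

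The last $\lfloor k/8\rfloor$ vertices of block $i$ are adjacent to all of the first $\lfloor k/8\rfloor$ vertices of block $i+1$. Choose four independent uniform vertices: from block $i$, from these two sets, and from block $i+1$. The resulting walk uses any given edge with probability $O(k^{-2})$, and uses an edge leaving $S$ with probability at least $|x_{i+1}-x_i|$. Hence $\sum_i|x_{i+1}-x_i|=O(\partial/k^2)$, and \eqref{eq:flow} gives $e(S)\le d|S|-\partial/8$.

If some $x_i\ge1/2$, the previous estimate shows that $\partial=\Omega(k^2)$. Otherwise $\partial\ge k|S|/3$. So for $|S|\ge100$ we have $e(S)\le d|S|-4k$. For $|S|<100$ we have $e(S)\le50(|S|-1)$. This proves the first assertion.

Inequality \eqref{eq:flow} also holds in $U$, with $D_i=2d'\ell$ and $d'=k-\chi(\ell,\ell)/\ell$. So $e(S)\le d'|S|$ in $U$. All degrees in $U$ are less than $k$, which gives $k-d'\ge k/2\ge r+1$. Consequently,
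\[
 (k-d)b=\chi(a,b)\le\chi(\ell,\ell)-(\ell-a)+r(b-\ell)\le(k-d')b-(b-a),
\]
that is, $d'\le d-1+\rho$.
\end{proof}

A \emph{core} is a word $\sB^{b_1}\sA^{a_1}\cdots\sA^{a_{N-1}}\sB^{b_N}$. Consider the infinite word
\begin{equation}\label{eq:mixed}
 \cdots\sB^\ell\sA^\ell\sB^\ell\sA^\ell\ (\text{core})\ \sA^\ell\sB^\ell\sA^\ell\sB^\ell\cdots.
\end{equation}
In the low case, its graph consists of a subgraph of $\Gamma$ on the $\sB$-positions of the core, together with disjoint cliques of size at most $k$. In the high case, the graph on each letter is isomorphic to a subgraph of $\Gamma$. To see this, observe that lengthening the gap between two runs only deletes edges. Moreover, if the gaps on both sides of a run have length at least $\ell$, then only its first $r$ and last $r$ positions have neighbours outside the run. Shortening such a run to any length at least $2r$ therefore gives a subgraph. These operations turn $\Gamma$ into the graph on the $\sB$-positions of \eqref{eq:mixed}, and also into $U$. They turn $U$ into the graph on the $\sA$-positions.

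In particular, in both cases every non-empty $S\subseteq V(U)$ satisfies
\begin{equation}\label{eq:U}
 e(S)\le d(|S|-1)\qquad\text{and}\qquad e(S)\le(d-\eta_0)|S|,\qquad\text{where }\eta_0=\min\{1/2,1-\rho\}.
\end{equation}

\subsection{Connectors and pieces}\label{sec:conn}

A non-cyclic word is \emph{$\eta$-light} if $e(S)\le(d-\eta)|S|$ for all finite sets $S$ in its graph, and \emph{light} if this holds for some $\eta>0$. Lightness is a local property: if $L\ge2dk/\eta$ and every $L$ consecutive positions form an $\eta$-light word, then the whole word is $(\eta/2)$-light. Indeed, cutting the word into intervals of length $L$ with a random offset destroys each edge with probability at most $k/L$, so $(1-k/L)e(S)\le(d-\eta)|S|$. Thus light transitions between periodic words can be performed one after another, provided that they are far apart.

\begin{lem}\label{lem:conn}
Let $R$ be a graph, and in the high case assume that $\delta(R)\ge(\alpha-10^{-3})|V(R)|$. For any two edges $xy$ and $\tilde x\tilde y$ of $R$ there is a finite word $\omega$ of length at least $k$, called a \emph{connector}, such that $\cdots x^\ell y^\ell x^\ell y^\ell\,\omega\,\tilde x^\ell\tilde y^\ell\tilde x^\ell\tilde y^\ell\cdots$ is light.
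\end{lem}

\begin{proof}
In the low case take $\omega=x\tilde y^k$. The graph consists of copies of $K_k$ and a graph on the $2k+1$ positions $y^kx\tilde y^k$. In the latter, $x$ has at most $k$ later neighbours and every other position has at most $k-1$. The last vertex of a non-empty set $S$ has none in $S$, so $e(S)<(k-1)|S|$. As the components have bounded size, the word is light.

In the high case, suppose first that the two edges lie in the same component of $R$. Take a walk $\dots,x,y,x,y,\dots,\tilde x,\tilde y,\tilde x,\tilde y,\dots$ and repeat each of its letters $\ell$ times. The resulting graph lies in two disjoint copies of $U$, so the word is light by \eqref{eq:U}.

Suppose now that $R$ is disconnected. Then in every component, the minimum degree is at least a $(\rho-0.01)$-fraction of the number of vertices. Let $q=2$ if $\rho\le0.7$, let $q=4$ if $0.7<\rho\le0.9$, and let $q=6$ otherwise. By Tur\'an's theorem every component contains $K_q$, and by Lemma \ref{lem:param},
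\begin{equation}\label{eq:room}
 \frac kq\le\frac{q+1}{3q}\,k\le d-0.01k.
\end{equation}
It suffices to find two kinds of light transitions. The first leads from $u$, written on an edge of a $K_q$, to the word that cycles through this $K_q$. The second joins two such cycling words.

For the first kind, let $t=\lceil k/2\rceil$. Starting from $u$, decrease the run lengths by one at a time until they equal $t$. Then turn the period $\sA^t\sB^t$ into $(\sA\sB)^t$ by performing one transposition per period. In the first phase, a position with $j$ earlier and $j'$ later positions in a run of length $s\ge t$ has degree at most $\max\{j,k-s\}+\max\{j',k-s\}+O(1)\le k+O(1)$. In the second phase, any $2t$ consecutive positions contain $t+O(1)$ copies of each letter, so the degrees are again at most $k+O(1)$. Now split $K_q$ into two halves, containing $\sA$ and $\sB$ respectively. Starting long before the first phase, replace the successive letters $\sA$ cyclically by the vertices of the first half, and the letters $\sB$ by those of the second half. This only deletes edges, and from that point on the degrees are at most $2k/q+O(1)$. The word ends by cycling through $K_q$, and it is light by \eqref{eq:U}, \eqref{eq:room} and locality.

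For the second kind, simply place the two cycling words side by side. Charge every edge within one side to its end farther from the junction. Let $\kappa=(q-2)/(3q)$. Charge a $(1+\kappa)/2$ share of every edge across the junction to its farther end, and the rest to the other end, breaking ties arbitrarily. A position at distance $i>k$ from the junction receives at most $k/q$. One at distance $i\le k$ receives at most
\[
 \frac iq+\frac{1-\kappa}2(k-i)+\kappa\min\{i,k-i\}+O(1).
\]
Evaluating at $i=0,k/2,k$ shows that this is at most $\frac{q+1}{3q}k+O(1)$. So the word is light by \eqref{eq:room}.
\end{proof}

From now on $k$ is fixed, $n\to\infty$, and $\alpha$ stays in a compact subset of $(0,1/2)$. A \emph{piece} is obtained from a word
\[
 (\sA^\ell\sB^\ell)^t\,\sA^\ell\ (\text{core})\ (\sA^\ell\sB^\ell)^t
\]
by shortening $O(1)$ runs outside the core to length $\ell-1$. We require that $t$ and the length of the core tend to infinity, as do the distances of the shortened runs from each other, from the core, and from the ends.

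Suppose that $n_B-n_A\to\infty$ and $\beta n_A-n_B\to\infty$. Then there is a piece with exactly $n_A$ letters $\sA$ and $n_B$ letters $\sB$, and with
\begin{equation}\label{eq:piece}
 2t=\frac{\beta n_A-n_B}{(\beta-1)\ell}+O(1).
\end{equation}
Indeed, a core with $N=\lfloor(n_B-n_A)/(b-a)\rfloor$ leaves $(\beta n_A-n_B)/(\beta-1)+O(1)$ copies of each letter to be placed. Take the least $t$ that provides enough of both, and remove the surplus by shortening runs.

A \emph{blueprint} is a cyclic word of one of two types. The first is a single piece with its ends joined. The second consists of $O(1)$ pieces, each written on an edge of a fixed graph $R$, with consecutive pieces separated by the corresponding connectors. Let $H$ be the graph of a blueprint, and let $Y$ be the set of positions outside the cores. Let $Z$ be the set of positions within distance $k$ of a connector, a shortened run, or an end of a piece. Note that $|Z|=O(1)$.

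\begin{lem}\label{lem:blueprint}
There is a constant $\eta>0$ such that, for large $n$, every connected set $S$ in $H$ with $|S|\ge2$ is sparse, unless we are in the low case and $S$ consists of $\sB$-positions of one core.
\end{lem}

\begin{proof}
Shortening one run of $u$ gives a subgraph of $U$ on the letter of that run, and adds $T(\ell-1)-T(\ell)=r+1$ edges on the other letter. Since $d\ge r+2$, \eqref{eq:U} shows that a non-empty set $S$ on either letter then satisfies
\[
 e(S)\le\min\big\{d|S|-1,\ (d-\eta_0)|S|+r+1\big\}\le\Big(d-\frac{\eta_0}{r+2}\Big)|S|.
\]
By locality, all intervals of $Y$ are therefore $\eta_1$-light for some constant $\eta_1>0$. Sets within a core satisfy $e(S)\le d|S|$, by Lemmas \ref{lem:low} and \ref{lem:high} and the discussion of \eqref{eq:mixed}. Cutting at the ends of the cores, we get $e(S)\le d|S|-\eta_1|S\cap Y|+O(1)$ for every $S$. This gives (S1) when $|S\cap Y|$ exceeds a suitable constant $L_0$.

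Now let $S$ be connected with $|S\cap Y|\le L_0$. If $S$ meets $Z$, then it cannot reach a core, and lightness gives (S2). Otherwise $S$ lies in an interval that also occurs in a word of the form \eqref{eq:mixed}. In the high case, Lemma \ref{lem:high} gives $e(S)\le d(|S|-1)-1$. In the low case, $S$ either consists of $\sB$-positions of the core or is a clique of size at most $k$, and in the latter event $e(S)\le d(|S|-1)-1/2$. Both bounds imply (S1) for small $\eta$.
\end{proof}

\section{Proof of the upper bound}

Fix $k$ and $\alpha$ as in Theorem \ref{thm:main}, and let $\delta(G)\ge\alpha n$. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$. Let $\gamma>0$ be a small constant, determined by Section \ref{sec:ext}. We call $G$ \emph{extremal} if some set of at least $(1-\alpha-\gamma)n$ vertices spans at most $\gamma n^2$ edges.

In both cases we apply Section \ref{sec:blue} with a number $\beta^*$ close to $\beta$ in place of $\beta$. We write $\alpha^*=1/(1+\beta^*)$ and $d^*=d_k(\alpha^*)$. Blueprints, sparse sets, and the parameters $\ell$ and $\theta_i$ then refer to $\beta^*$.

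\subsection{The non-extremal case}

Choose a rational $\beta'=s'/s$ and a number $\beta^*$ with $\max\{1,\beta-\gamma/10\}<\beta'<\beta^*\le\beta$. In the high case we take $\beta^*=\beta$, and in the low case we take $\beta^*\ge k$ rational. Then $d^*\le d$. Choose $\eps\ll\delta\ll\gamma,\ 1/s',\ \beta^*-\beta'$. Constants in terms of the form $O(\sqrt\eps)$ do not depend on $\eps$.

\paragraph{Processing the reduced graph.}
The degree form of the regularity lemma (see \cite{KS}) gives equal clusters $V_1,\dots,V_t$ covering all but $\eps n$ vertices, and a reduced graph $R_0$ on $[t]$ with $\delta(R_0)\ge(\alpha-2\delta)t$. Edges of $R_0$ are $\eps$-regular pairs of density at least $\delta$, and an independent set in $R_0$ corresponds to a set spanning at most $2\delta n^2$ edges of $G$. As $G$ is not extremal, every non-empty independent set $I$ in $R_0$ satisfies
\[
 |I|\le(1-\alpha-\gamma/2)t\le\beta'|N(I)|.
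\]

We claim that there are weights $z_{ij}\ge0$ on the ordered edges of $R_0$ with $\sum_j(z_{ij}+\beta'z_{ji})=1$ for every $i$. Otherwise, Farkas' lemma gives $f\colon[t]\to\mathbb R$ with $\sum_if(i)<0$ and $f(i)+\beta'f(j)\ge0$ for all ordered edges $ij$. For $\tau>0$, the set $\{f\le-\tau\}$ is independent and its neighbours lie in $\{f\ge\beta'\tau\}$. Thus $|\{f\le-\tau\}|\le\beta'|\{f\ge\beta'\tau\}|$, and integrating over $\tau$ gives $\sum_if(i)\ge0$, a contradiction. By taking a basic solution, we may assume that at most $t$ weights are non-zero.

Cut the clusters into \emph{cells} of size $N=\lfloor\sqrt\eps|V_1|\rfloor$. For each ordered edge $ij$, form $\lfloor z_{ij}|V_1|/(sN)\rfloor$ disjoint \emph{units}, each consisting of $s$ cells from $V_i$ and $s'$ cells from $V_j$. Give the former cells, and their vertices, the letter $\sA$, and the latter the letter $\sB$. Discard all other cells. After removing the same number $O(\sqrt\eps N)$ of vertices from every cell and updating $N$, any two cells with different letters in a unit form an $(O(\sqrt\eps),\delta/2)$-super-regular pair. Let $R$ be the graph on the cells in which two cells are adjacent if their clusters are adjacent in $R_0$. Then $\delta(R)\ge(\alpha-3\delta)|V(R)|$.

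There are $O(\sqrt\eps n)$ \emph{exceptional} vertices outside the cells. For each of them, at least an $\alpha/4$ fraction of the cells contain at least $\alpha N/4$ of its neighbours. So we can attach every exceptional vertex to such a cell, with $O(\sqrt\eps N)$ vertices attached to each cell. The vertex joins the unit of that cell and receives the opposite letter.

\paragraph{The blueprint.}
Order the units cyclically, and fix an $\sA$-cell $x_i$ and a $\sB$-cell $y_i$ in unit $i$. Take a connector over $R$ from $x_iy_i$ to $x_{i+1}y_{i+1}$ for each $i$, and let $M=O(1)$ be their total length. Let $n_A^i$ be the number of vertices with letter $\sA$ in unit $i$, minus the number of occurrences of its $\sA$-cells in connectors. Define $n_B^i$ likewise. Since $n_B^i/n_A^i=\beta'+O(\sqrt\eps)$, there is a piece with these letter counts, which we write on the edge $x_iy_i$. The pieces and connectors form a blueprint of length $n$. Let $H$ be its graph, and let $D$ consist of the remaining edges of $C^k$.

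\paragraph{Spread embedding of $D$ in $G$.}
We proceed in three steps.
\begin{enumerate}[(1)]
\item Embed the connector positions one by one, each into the cell that is its letter. The \emph{candidates} for a position are the vertices of its cell adjacent to the images of its embedded $D$-neighbours. At each step, choose uniformly among the unused candidates that preserve at least a $\delta/2$ fraction of the candidates of every unembedded $D$-neighbour. By regularity there are $\Omega(N)$ choices. The first and last $k$ positions of piece $i$ are assigned to $x_i$ or $y_i$, according to their letter, and restricted to their candidates.

Then remove further vertices so that every cell has lost exactly $M$. These vertices become exceptional. They keep their letter, and are attached to a cell with the opposite letter in their unit.

\item In each piece, fix $\Omega(N)$ positions of each letter, at distance more than $2k$ from each other and from the ends. Place the exceptional vertices of the unit on such positions of their own letter, by a uniformly random injection. The $D$-neighbours of the position of $v$ are assigned to the cell to which $v$ is attached, and restricted to the neighbours of $v$.

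\item Assign the other positions of each piece to cells with the same letter in its unit, so that every cell receives exactly $N-M$ positions. Apply Lemma \ref{lem:blowup} to each unit, with reduced graph $K_{s,s'}$. This is possible because $O(\sqrt\eps N)$ positions are restricted, each to at least $(\delta/2)^{2k}N/2$ vertices.
\end{enumerate}
Each step is $O(1/n)$-vertex-spread conditionally on the previous ones. Summing over the step in which each prescribed position is embedded, we see that the resulting embedding $\phi$ of $D$ is $O(1/n)$-vertex-spread.

\paragraph{Completing $C^k$.}
By Lemma \ref{lem:blueprint}, all connected sets of size at least two in $H$ are sparse, except possibly those inside a core in the low case. There $\beta^*$ is a fixed rational, so $1-\theta_i$ is bounded away from zero, and Lemma \ref{lem:low} shows that these sets satisfy (S1) as well. By Lemma \ref{lem:frag} with $\lambda=1$, for $p\ge Cn^{-1/d^*}$ w.h.p.\ $\Gnp$ contains $\phi(H)$ for some outcome $\phi$. Then $G\cup\Gnp$ contains $C^k$. As $d^*\le d$, this settles the non-extremal case.

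\subsection{The extremal case}\label{sec:ext}

Choose $\gamma\ll\mu'\ll\mu\ll\alpha,\ 1/2-\alpha,\ 1/k$. We expose two independent copies $G_1,G_2$ of $G(n,p/2)$ inside $\Gnp$.

\paragraph{Cleaning the partition.}
Let $B_0$ be a set of $\lceil(1-\alpha-\gamma)n\rceil$ vertices spanning at most $\gamma n^2$ edges. By the minimum degree condition, there are at most $3\gamma n^2$ non-edges between $B_0$ and its complement. Let $A$ be the set of vertices with at least $\mu n$ neighbours in $B_0$, and let $B=V(G)\setminus A$. Then $|B\triangle B_0|=O(\gamma n/\mu)$. Writing $|A|=\alpha n-m$, we have:
\begin{enumerate}[(E1)]
 \item $|m|\le\sqrt\gamma n$, and there are at most $\sqrt\gamma n^2$ non-edges between $A$ and $B$;
 \item every vertex of $A$ has at least $\mu n/2$ neighbours in $B$;
 \item every vertex of $B$ has between $m$ and $2\mu n$ neighbours in $B$, and at most $3\mu n$ non-neighbours in $A$.
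\end{enumerate}

\paragraph{The blueprint.}
Let $L=\lceil\log n\rceil$. Let $K_0$ be large in terms of $k$ and $\alpha$, and let $K_1$ be large in terms of $K_0$. Put $\beta^*=\lceil\beta L+K_1\rceil/L$. For large $n$, the number $\alpha^*$ belongs to the same case (low or high) as $\alpha$. Since $d_k$ is Lipschitz, $n^{-1/d^*}=O(n^{-1/d})$.

We hold $h$ positions in reserve, where $h=\lceil K_0n/L\rceil$ in the low case and $h=0$ in the high case. Let $t_0=\lceil\beta\rceil+2$. Let $g=\lceil m\rceil$ if $m>n/L$, and $g=0$ otherwise. Set
\[
 n_A=|A|-h+g(t_0-1)\ell,\qquad n_B=|B|-g(t_0-1)\ell.
\]
We have $\beta|A|-|B|=-(\beta+1)m$, and so $\beta^*(|A|-h)-|B|\ge n/L-(\beta+1)g$ by the choice of $K_1$. Also $(\beta^*+1)(t_0-1)\ge(\beta^*-1)t_0+\beta+1$. Hence
\[
 \beta^*n_A-n_B\ge(\beta^*-1)gt_0\ell+n/L.
\]
The left side is $O(\sqrt\gamma n)$, and $n_B-n_A=\Omega(n)$. Take the blueprint consisting of a single piece with these letter counts, and let $H$ be its graph. By \eqref{eq:piece}, the core has length at least $n/2$, and there are $gt_0+\Omega(n/L)$ periods outside it. So outside the core we can select $g$ disjoint intervals of the form $(\sB^\ell\sA^\ell)^{t_0-1}\sB^\ell$, which we call \emph{gadgets}.

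Let $X$ be the set of $\sA$-positions not in gadgets, and let $X'$ be the set of all other positions. Then $|X|=|A|-h$ and $|X'|=|B|$. Two positions of $X'$ at distance at most $k$ either form an edge of $H$, or carry different letters and lie in the same gadget.

\paragraph{Embedding into $B$.}
We define a random bijection $\phi\colon X'\to B$. Treat the gadgets in turn, mapping each to a uniformly random labelled copy of $K_{(t_0-1)\ell,\,t_0\ell}$ in the unused part of $G[B]$, with the two letters going to the two sides. If $g>0$, then by (E3) the unused part always has at least
\[
 m|B|/2-4\mu nt_0\ell g\ge n^2/(8L)
\]
edges. By convexity, it contains at least $n^{(2t_0-1)\ell}/\lambda$ labelled copies, for some $\lambda=L^{O(1)}$. So any $j\ge1$ prescribed values on a gadget are taken with conditional probability at most $\lambda/n^j$. Map the remaining positions of $X'$ by a uniformly random bijection. As the gadgets lie in $Y$, the map $\phi$ satisfies \eqref{eq:spread} with $K=O(1)$.

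Say that $x\in X$ \emph{suits} $v\in A$ if all positions of $X'$ within distance $k$ of $x$ are mapped to neighbours of $v$. The core contains $\Omega(n)$ positions of $X$ at mutual distance more than $2k$. By (E2), each of them suits a given $v$ with probability at least $(\mu/4)^{2k}$, conditionally on the images of the gadgets. By Azuma's inequality for random bijections, w.h.p.\ every $v\in A$ is suited by at least $\mu'n$ positions. We condition $\phi$ on this event, which at most doubles $K$.

Now apply Lemma \ref{lem:frag} to $H[X']$ and $G_1$, with $d^*$ in place of $d$. In the high case, Lemma \ref{lem:blueprint} shows that w.h.p.\ there is an outcome $\phi$ with no missing edge.

In the low case, put $c=k/(\beta^*d^*)$. Obtain $\xi$ from $\xi_0$ by adding $n^{-c(1-\theta_i)}$ on block $i$ of the core, for every $i$. By Lemmas \ref{lem:low} and \ref{lem:blueprint}, $\xi$ satisfies \eqref{eq:xi}. Let $s\le L$ be the denominator of $\beta^*$ in lowest terms. Over any $s$ consecutive blocks, $1-\theta_i$ takes each of the values $1/s,2/s,\dots,1$ once. So the average of $n^{-c(1-\theta_i)}$ over these blocks is at most
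\[
 \int_0^1n^{-cx}\,dx\le\frac1{c\log n}.
\]
Thus $\bar\xi=O(1/L)$, with a constant depending only on $k$ and $\alpha$. By the choice of $K_0$, w.h.p.\ there is an outcome $\phi$ with at most $h/k$ missing edges. In both cases we fix such an outcome.

\paragraph{Repairing the missing edges.}
This step is needed only in the low case. For each missing edge, consider the short arc between its ends, including the ends, and pick two positions on it that are consecutive in $X'$. They are separated by a possibly empty interval of $X$. Lengthen this interval to $k$ by inserting new positions into $X$. Then insert further positions until exactly $h$ have been added, keeping all intervals of $X$ of length at most $k$.

Insertions only increase distances, so a position that suited $v$ still does. The ends of each missing edge are now more than $k$ apart. Moreover, as $h=o(n)$, there are still $k$ consecutive positions in $X'$, and we may order $X$ linearly starting from there. Every position of $X$ has at most $k-1$ later positions of $X$ within distance $k$. Considering the last two elements of a set $S\subseteq X$ with $|S|\ge2$, we see that $S$ contains at most $(k-1)(|S|-1)-1$ pairs at distance at most $k$.

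\paragraph{Embedding into $A$.}
In both cases, we now have a cycle of $n$ positions with $|X|=|A|$, and $\phi$ embeds $C^k[X']$ into $G\cup G_1$. All connected sets of size at least two in $C^k[X]$ are sparse. In the high case this follows from Lemma \ref{lem:blueprint}, and in the low case from the previous paragraph, with $Y=Z=\emptyset$.

Consider the bipartite graph joining $x\in X$ to $v\in A$ if $x$ suits $v$. By (E3), every $x$ suits all but at most $6k\mu n\le|A|/2$ vertices, and every $v$ is suited by at least $\mu'n$ positions. By (E1), there are at most $2k\sqrt\gamma n^2$ non-edges. So this graph is $(\eps,\mu')$-super-regular, where $\eps\to0$ as $\gamma\to0$. Apply Lemma \ref{lem:blowup} to it, with $D$ a perfect matching. The image of $D$ contains any $j$ given edges with probability at most $|A|^j\,O(1/n)^{2j}$. We thus obtain an $O(1/n)$-vertex-spread bijection $\psi\colon X\to A$ such that $x$ always suits $\psi(x)$.

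By Lemma \ref{lem:frag}, w.h.p.\ $G_2$ contains $\psi(C^k[X])$ for some outcome $\psi$. All edges of $C^k$ between $X$ and $X'$ are mapped by $\phi\cup\psi$ to edges of $G$. Hence $\phi\cup\psi$ embeds $C^k$ into $G\cup G_1\cup G_2$, which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
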